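# Elliptic flow of colored glass from colliding flux tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the elliptic flow generated by classical gluon fields when a large dilute nucleus collides with a nucleus of arbitrary density. We work at the first order in which the produced gluons interact, and to all orders in the dense nucleus. The flow comes from pairs of electric flux tubes, whose collision is reduced by conformal symmetry to ordinary differential equations. We obtain explicit formulas for the momentum anisotropy at all times of order the system size $R$, and for $v_2(p_T)$ at all momenta of order $1/R$, for any smooth overlap geometry. The anisotropy grows as $\tau^3$, saturates at $\tau\sim R$, and is carried by soft modes. At large $p_TR$, $v_2$ falls as $1/p_T^2$ with a coefficient independent of $R$.

## Introduction

Elliptic flow measures how efficiently the matter made in a nuclear collision turns its shape into a momentum anisotropy [1]. Two measures of it are

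$$
v_2(p_T)=\frac{\int d\phi\,\cos2\phi\;dN/dy\,d^2p_T}{\int d\phi\;dN/dy\,d^2p_T},\qquad
\alpha(\tau)=\frac{\int d^2x\,\langle T^{xx}-T^{yy}\rangle}{\int d^2x\,\langle T^{xx}+T^{yy}\rangle}. \tag{1}
$$

In the Color Glass Condensate, this matter starts as a boost-invariant classical Yang–Mills field [2,3]. Krasnitz, Nara and Venugopalan [4] evolved such fields on a lattice for finite SU(2) nuclei. They found that $\alpha$ builds up only at $\tau\sim R$ and that soft modes dominate $v_2$. Their data were consistent with a tail $v_2\sim\Lambda_s^2/p_T^2$, where $\Lambda_s$ is the saturation scale. Their late-time $v_2$ required an extrapolation, because two definitions of the gluon number converged slowly. Later simulations have addressed small systems [5].

Analytic work has not reached this late-time flow. Expansions in proper time [6] are limited to $\tau\lesssim1/\Lambda_s$. Calculations with linear evolution [7–10] give an anisotropy that is fixed at production and suppressed by two gradients of the density. For example, Teaney and Venugopalan [7] obtain $v_2=(R_x^{-2}-R_y^{-2})/4p_T^2$ for hard gluons, which does not contain $\Lambda_s$. Garcia-Montero [8] has recently taken the gradient expansion to fourth order. Interactions among produced gluons first enter in the first saturation correction [11]. We know of no evaluation of its dependence on the collision geometry.

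In this paper we compute the part of that correction which dominates for a large system. It is the classical-field counterpart of the one-collision limit of kinetic theory [12]. Its strength is a single number $\lambda$, the variance of the total longitudinal electric flux. For an elliptical overlap region with axes $R_x$, $R_y$ and any radial profile, we find

$$
v_2(p_T\to0)=\frac{\lambda\Delta}{4},\qquad \Delta=\frac{R_y-R_x}{R_y+R_x}. \tag{2}
$$

The general results are Eqs. (16) and (22). They hold for any $N_c$, are gauge invariant, and need no extrapolation in time. They are first order in $\lambda$, so they do not cover the dense collisions simulated in Ref. [4].

## Analytical Method

We absorb $g$ into the field, so that $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. Here $[X,Y]^a=f^{abc}X^bY^c$ and $X\cdot Y=X^aY^a$.

**Initial conditions.** Each nucleus has Gaussian color charges with $\langle\rho^a(\mathbf x)\rho^b(\mathbf y)\rangle=\Lambda^2(\mathbf x)\delta^{ab}\delta^2(\mathbf x-\mathbf y)$. The profiles $\Lambda_A$ and $\Lambda_B$ are smooth and vary on the scale $R$. The potential is $\psi=\mathcal G*\rho$, where $\mathcal G$ is a smooth, rotationally symmetric Coulomb kernel cut off at a range $\ell\ll R$. This cutoff plays the role of the color neutrality of nucleons in Ref. [4].

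We expand in $\epsilon\sim\Lambda_A\ell$ and keep nucleus $B$ to all orders. A gauge rotation by the adjoint Wilson line $W$ of $B$ puts the first-order data at $\tau=0$ in the form [3,13]

$$
A_i=W\partial_i\psi_A,\qquad E\equiv\tau^{-1}\partial_\tau A_\eta=(\partial_iW)\,\partial_i\psi_A , \tag{3}
$$

up to signs that will not matter. At every order in $\epsilon$, the data have zero mean by color symmetry and are independent at separations above $2\ell$.

The first-order magnetic field is a total derivative, but $E$ is not. Define the density of electric flux variance and its integral by

$$
n(\mathbf x)=\int\frac{d^2r\,\langle E(\mathbf x)\cdot E(\mathbf x+\mathbf r)\rangle}{4\pi^2(N_c^2-1)}
=\frac{\Lambda_A^2}{4\pi^2}\int\frac{d^2q}{(2\pi)^2}\,(q^2\tilde{\mathcal G})^2\,\tilde S(q),
\qquad \lambda=N_c\int d^2x\,n . \tag{4}
$$

The second form holds up to gradient corrections, with $S=\langle\mathrm{tr}\,W(\mathbf x)W^T(\mathbf x+\mathbf r)\rangle/(N_c^2-1)$ the local adjoint dipole of $B$. If $B$ is saturated, so that $\tilde S$ is concentrated where $q^2\tilde{\mathcal G}\simeq1$, then $n\simeq\Lambda_A^2/4\pi^2$ in the overlap region.

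**Reduction to pairs of tubes.** At order $\epsilon^2$ the evolution is linear. A second harmonic then requires two gradients of the profiles [7,8]. This gives $\alpha=O(\ell^2/R^2)$ and, for $p_T\ell\ll1$, $v_2=O(p_T^2\ell^4/R^2)$. Order $\epsilon^3$ averages to zero.

At order $\epsilon^4$, an observable is a sum of connected averages of the data and of pairings of four first-order fields. A connected average vanishes unless all its points lie within a few $\ell$ of one another. These terms give $R^2/\ell^2$ times the response of a single patch. That is at most $O(\epsilon^4R^2/\ell^3)$ for the numerator of $\alpha$ (multiplied by $g^2\tau$), and $O(\epsilon^4R^2/\ell^2)$ for $g^2p_T^2\,dN/dy\,d^2p_T$. We will find that the pairings give $\epsilon^4R^3/\ell^4$ and $\epsilon^4R^4/\ell^4$, respectively, so they dominate.

To evaluate the pairings, multiply the covariance of the data (3) by a partition of unity in each argument and diagonalize each piece. The covariance becomes a signed sum of products $f\otimes f$. Each $f$ has a single color direction and is supported in a disc of radius $O(\ell)$. We call it a tube, with flux $\Phi=\int d^2x\,E/2\pi$. The signed sum of squared fluxes in an area $d^2x$ is $n\,d^2x$ for each color.

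The three pairings equal one half of a sum over ordered pairs of tubes. For each pair, one keeps the part of the observable that is quadratic in both tubes. We will find that this part is proportional to $|C|^2$, where $C=[\Phi_2,\Phi_1]$. The average is then the replacement

$$
|C|^2\;\to\;\tfrac12N_c(N_c^2-1)\int d^2x_1\,d^2x_2\;n(\mathbf x_1)\,n(\mathbf x_2). \tag{5}
$$

We write $d$ and $\phi_d$ for the length and azimuth of $\mathbf x_2-\mathbf x_1$. The symbol $\langle\cdots\rangle_n$ denotes the average over two points drawn independently from $n/\!\int\! n$.

**Geometry of two tubes.** A single tube is Abelian, so its evolution is the known free one [9]:

$$
A_\eta(\tau,\mathbf x)=\frac1{2\pi}\int_{|\mathbf x-\mathbf y|<\tau}d^2y\;E(\mathbf y). \tag{6}
$$

In Lorenz gauge, $A_i$ and $A_\tau$ are averages over the circle $|\mathbf x-\mathbf y|=\tau$ of the initial $A_i$ and of its radial component. The tube therefore becomes a shell of thickness $O(\ell)$ moving at the speed of light. Behind the shell only the constant $A_\eta=\Phi$ remains. This is a form of color memory [14].

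Choose units with $d=2$, place tubes 1 and 2 at $z\equiv x+iy=-1$ and $z=+1$, and define

$$
V=\frac{\tau^2-|z+1|^2}{2\tau},\qquad U=\frac{\tau^2-|z-1|^2}{2\tau},\qquad
\Omega=\tau^2-(z+1)(\bar z-1)=2\tau Le^{i\chi}.
$$

Then $L^2=1+UV$. The Yang–Mills equations are Weyl invariant, so we may divide the metric by $\tau^2$. This gives $dS_3\times\mathbb R$, as in Gubser flow [15]:

$$
\hat g=-dU\,dV+dL^2+L^2d\chi^2+d\eta^2 . \tag{7}
$$

Shell 1 is at $V=0$ and shell 2 is at $U=0$. In this frame they meet head-on at all $\chi$.

**Crossing of the shells.** The shells have thickness $\xi=\ell/d$ in $V$ and $U$. Their energy is of order $1/\xi$, so the thin limit must be taken with care.

Rescale $U$ and $V$ by $2/(1+L)$, which equals 1 on both shells. The metric becomes $-\frac14(1+L)^2dU\,dV+L^2d\chi^2+d\eta^2$. For $b,b'\in\{\chi,\eta\}$, the field equations and the Bianchi identity give

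$$
4D_UF_{Vb}=D_{b'}F_{b'b}-2D_bF_{UV},\qquad 2D_VF_{UV}=-D_bF_{Vb}, \tag{8}
$$

and the same with $U\leftrightarrow V$. We have not displayed the effect of curvature. It multiplies terms by $1+O(UV)$, adds terms $VF_{Vb}$ and $UF_{Ub}$ to the first equation, and adds $UF_{UV}$ to the second.

The sizes of the fields form a short-pulse hierarchy [16]. We have $F_{Vb}=O(1/\xi)$ in shell 1 and $F_{Ub}=O(1/\xi)$ in shell 2. The potentials and all other components are $O(1)$.

The right side of the first equation, curvature included, is therefore $O(1)$. Tube 2 changes $F_{Vb}$ by $O(1)$, and changes its integral across shell 1 by only $O(\xi)$. The mirror equation gives $F_{Ub}=O(\xi)$ in shell 1 away from the crossing. In the gauge $A_U=0$, the part of shell 1 that lies behind shell 2 thus has

$$
A_b=A_b^{(1)}+\Phi_2\,\delta_{b\eta}+O(\xi),\qquad
F_{UV}=F^{(1)}_{UV}-\tfrac12[\Phi_2,A^{(1)}_\eta]+O(\xi). \tag{9}
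$$

Here $A^{(1)}$ is the field of tube 1 alone, and the second relation follows by integrating the second equation of (8). Just behind both shells, $A_\eta=\Phi_1+\Phi_2$, $A_\chi=0$ and $F_{UV}=-C/2$. The crossing creates a new electric field, much as the crossing of the nuclei does [3].

The energy of shell 1 is governed by $g^2\hat T_{VV}=\sum_b|F_{Vb}|^2$. Contract the first equation of (8) with $F_{Vb}$ and insert (9). Terms linear in $\Phi_2$ are commutators with the color direction of tube 1, so they are orthogonal to $F^{(1)}_{Vb}$. The quadratic terms give

$$
\tfrac12\sum_b\partial_VA_b^{(1)}\cdot[\Phi_2,[\Phi_2,A_b^{(1)}]]=-\tfrac14\,\partial_V\sum_b\big|[\Phi_2,A_b^{(1)}]\big|^2
$$

as the change in $\partial_U\sum_b|F_{Vb}|^2$. This is a total derivative, so the internal structure of the tube drops out. The curvature terms, the crossing region and the errors in (9) change its $V$ integral by $O(\xi)$. The interaction therefore adds

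$$
g^2\,\delta\hat T_{VV}=-\tfrac14|C|^2\,U\,\theta(U)\,\delta(V), \tag{10}
$$

and the mirror term on shell 2.

No other component that enters $T^{ij}$ has a shell term quadratic in both tubes. In $\hat T_{V\chi}$ it vanishes by the same orthogonality, and $\hat T_{UV}$ is $O(1)$. The component $\hat T_{\chi\chi}$ is large only at the crossing, where it is bilinear in the tubes up to relative order $\xi$.

**Solution behind the shells.** We return to the unrescaled $U$ and $V$. As $\xi\to0$, the data on the boundary of the wedge $U,V>0$ are invariant under shifts of $\chi$ and of $\sigma=\frac12\ln(U/V)$. With $s=UV$, the metric there is

$$
\hat g=-\frac{(ds)^2}{4s(1+s)}+s\,d\sigma^2+(1+s)\,d\chi^2+d\eta^2 .
$$

For $A=\Phi(s)\,d\eta+\mathcal A(s)\,d\sigma$, the Yang–Mills equations become

$$
4\big(s(1+s)\Phi'\big)'=\frac{[\mathcal A,[\mathcal A,\Phi]]}{s},\qquad
4s\big((1+s)\mathcal A'\big)'=[\Phi,[\Phi,\mathcal A]]. \tag{11}
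$$

Since $F_{UV}=-\mathcal A'$, the initial values are $\Phi(0)=\Phi_1+\Phi_2$, $\mathcal A(0)=0$ and $\mathcal A'(0)=C/2$. Gauss's law requires $(1+s)([\mathcal A,\mathcal A']+s[\Phi,\Phi'])=0$. This quantity vanishes at $s=0$, and Eq. (11) conserves it by the Jacobi identity.

Equations (10) and (11) describe two thin Abelian tubes of any strength. To the order we need,

$$
\Phi=\Phi_1+\Phi_2+O(\epsilon^5),\qquad \mathcal A=\tfrac12C\ln(1+s)+O(\epsilon^4). \tag{12}
$$

The results below are the order-$\epsilon^4$ terms in the limit $\ell/R\to0$ at fixed $\tau/R$ and $p_TR$. By the power counting above, the relative corrections are $O(\ell/R)$, up to logarithms.

## Results

**Momentum anisotropy.** We first compute $I=g^2\tau\int d^2x\,(T^{xx}-T^{yy})$ for one pair. The Minkowski components $T_{ij}$ are $\tau^{-2}\hat T_{ij}$. The shells meet for $\tau>d/2$, and we set

$$
c=\cos\theta_0=\frac{d}{2\tau}.
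$$

The crossed part of shell 1 is the arc $z=-1+\tau e^{i\theta}$, $|\theta|<\theta_0$. On it, $U=2(\cos\theta-c)$, $\Omega=2\tau e^{i\theta}$ and $\chi=\theta$. Equation (10) and its mirror image give

$$
I_{\rm shell}=-|C|^2\int_{-\theta_0}^{\theta_0}d\theta\,(\cos\theta-c)\cos2\theta=-\tfrac23|C|^2\sin^3\theta_0 . \tag{13}
$$

Between the arcs, Eq. (12) is an electric field of magnitude $|C|/L$ along $\sigma$. Its stress is $g^2\hat T_{ij}=|C|^2\partial_i\chi\,\partial_j\chi$ plus a multiple of $\delta_{ij}$. Hence

$$
I_{\rm bulk}=\frac{|C|^2}{\tau}\,\mathrm{Re}\int d^2x\;4(\partial_{\bar z}\chi)^2 .
$$

Both $\Omega$ and $\bar\Omega$ are linear in $\bar z$. It follows that $\partial_{\bar z}\chi=i(\tau^2+1-z^2)/|\Omega|^2$, and that the integrand is a total derivative:

$$
4(\partial_{\bar z}\chi)^2=\partial_{\bar z}f,\qquad f=\partial_{\bar z}\ln|\Omega|^2-\frac{2i\chi\,(z^2-1)}{\tau^2+1-z^2}.
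$$

The poles of $f$ lie outside the region. On the arc of shell 1,

$$
f=-e^{i\theta}(\cos\theta-c)-i\theta\,\frac{e^{i\theta}-2c}{c-i\sin\theta}.
$$

The two arcs contribute equally to Stokes's theorem, so

$$
\frac{I_{\rm bulk}}{|C|^2}=\mathrm{Re}\int_{-\theta_0}^{\theta_0}d\theta\,e^{i\theta}f
=-\tfrac23\sin^3\theta_0+2\int_0^{\theta_0}d\theta\,\theta\sin\theta\left(\frac1{c^2+\sin^2\theta}-2\right). \tag{14}
$$

Adding (13) and (14) and restoring units gives $I=-|C|^2h(c)/d$, where $h=0$ for $c>1$ and otherwise

$$
h(c)=\frac83\sin^3\theta_0+4\int_0^{\theta_0}d\theta\,\theta\sin\theta\left(2-\frac1{c^2+\sin^2\theta}\right). \tag{15}
$$

For $\tau\gg\ell$, $\tau$ times the denominator of $\alpha$ is the leading-order transverse energy per unit rapidity. We write this energy as $2(N_c^2-1)k_*\int n/g^2$. The scale $k_*$ so defined is the width of the flat part of $p_T^2\,dN/d^2p_T$, and is independent of $R$. Equation (5) now gives our first main result:

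$$
\boxed{\;\alpha(\tau)=-\frac{\lambda}{4k_*}\left\langle h\!\left(\frac d{2\tau}\right)\frac{\cos2\phi_d}{d}\right\rangle_n\;} \tag{16}
$$

A pair contributes only after $\tau=d/2$. Pairs with $d\ll R$ are oriented almost isotropically, which is why the flow takes a time of order $R$ to develop.

At early times, the second harmonic of the autocorrelation of $n$ is $-\frac14d^2\cos2\phi_d\int[(\partial_xn)^2-(\partial_yn)^2]$. Exchanging the order of integration in (15) gives

$$
\int_0^1c^2h\,dc=\frac{\pi}{12}+\frac\pi8-\frac\pi2+\frac{\pi^3}{24}=\frac{\pi(\pi^2-7)}{24}.
$$

For $\tau\ll R$, therefore,

$$
\alpha\simeq\frac{\pi^2(\pi^2-7)}{48}\,\frac{N_c\tau^3}{k_*}\,\frac{\int[(\partial_xn)^2-(\partial_yn)^2]}{\int n}. \tag{17}
$$

At late times we use $\int_0^{\pi/2}\theta\,d\theta/\sin\theta=2G$, where $G=0.91597\ldots$ is Catalan's constant. This gives $h(0)=8(\frac43-G)$. For a Gaussian $n$ with widths $R(1\mp\Delta)$, $\langle\cos2\phi_d/d\rangle_n=-\sqrt\pi\Delta/4R$ to first order in $\Delta$, so

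$$
\alpha(\infty)=\frac{\sqrt\pi}{2}\left(\frac43-G\right)\frac{\lambda\Delta}{k_*R}\simeq0.370\,\frac{\lambda\Delta}{k_*R}. \tag{18}
$$

**Gluon spectrum.** We define the spectrum from the radiation field at $\tau\to\infty$, at fixed $u=\tau-|\mathbf x|$ and azimuth $\phi$:

$$
\frac{dN}{dy\,d^2p_T}=\frac1{\pi g^2p_T^2}\sum_{b=\phi,\eta}\left|\int du\;e^{ip_Tu}\,\mathcal P(u)F_{ub}(u,\phi)\right|^2 . \tag{19}
$$

Here $\mathcal P$ is parallel transport along $u$ back to $u=-\infty$. This definition is gauge invariant. It is the usual particle number for free fields, and by Parseval's theorem it reproduces the radiated energy.

The integral converges at each order in $\epsilon$. The limit $u\to\infty$ is the far future of $dS_3$, where the expansion suppresses gradients and commutators. The potentials grow at most logarithmically there, and $F_{ub}$ falls as $u^{-2}$ times logarithms.

Single tubes give $dN/dy\,d^2p_T=(N_c^2-1)\int n/\pi g^2p_T^2$ for $p_T\ell\ll1$. For a pair, take $0\le\phi\le\pi/2$, measured from its axis. The other quadrants follow by reflection. At infinity, $U=u+\cos\phi$, $V=u-\cos\phi$ and $L^2=u^2+\sin^2\phi$. Equation (12) gives

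$$
\begin{aligned}
F_{u\phi}&=-\theta(V)\,\frac{C\sin\phi}{u^2+\sin^2\phi},\\
F_{u\eta}&=\Phi_2\,\delta(U)+\Phi_1\,\delta(V)-\theta(V)\,\frac{\cos\phi}{2}\,\frac{\ln(1+s)}{s}\,[C,\Phi_1+\Phi_2].
\end{aligned}
$$

The transporter equals 1 on both shells and is $1+O(\epsilon^2)$ behind them, so it does not contribute at order $\epsilon^4$. Also, $\Phi_1\cdot[C,\Phi_2]=-\Phi_2\cdot[C,\Phi_1]=|C|^2$. The fourth-order part of the sum in (19) is then $|C|^2K(\kappa,\phi)$, with $\kappa=p_Td/2$ and

$$
K=\left|\int_{\cos\phi}^\infty\frac{du\;e^{i\kappa u}\sin\phi}{u^2+\sin^2\phi}\right|^2
-2\cos\phi\,\sin(\kappa\cos\phi)\int_{\cos\phi}^\infty du\,\sin\kappa u\;\frac{\ln(u^2+\sin^2\phi)}{u^2-\cos^2\phi}. \tag{20}
$$

Define its second harmonic by

$$
K_2(\kappa)=\frac2\pi\int_0^{\pi/2}d\phi\,\cos2\phi\;K(\kappa,\phi). \tag{21}
$$

Equation (5) gives our second main result:

$$
\boxed{\;v_2(p_T)=\frac\lambda2\left\langle K_2\!\left(\frac{p_Td}{2}\right)\cos2\phi_d\right\rangle_n\;} \tag{22}
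$$

At $\kappa=0$ the first integral in (20) equals $\phi$, so $K=\phi^2$ and $K_2=-\frac12$. If $n$ is any function of $x^2/R_x^2+y^2/R_y^2$, the distribution of separations has the same form. Then $\langle\cos2\phi_d\rangle_n=-\Delta$, which gives Eq. (2).

For large $\kappa$ we integrate by parts. The first term of (20) gives $\sin^2\phi/\kappa^2$. In the second, we write $2\sin(\kappa\cos\phi)\sin\kappa u=\cos\kappa V-\cos\kappa U$. The function $\ln(1+s)/s$ has slope $-\cos\phi$ in $u$ at the endpoint, so the $\cos\kappa V$ part gives $-\cos^2\phi/\kappa^2$. The $\cos\kappa U$ part oscillates with $\kappa$, and is of higher order after averaging over a smooth profile. Thus $K\to-\cos2\phi/\kappa^2$, and

$$
v_2(p_T)\simeq-\frac{\lambda}{p_T^2}\left\langle\frac{\cos2\phi_d}{d^2}\right\rangle_n
=\frac{\pi N_c\Delta}{p_T^2}\,\frac{\int n^2}{\int n},\qquad p_TR\gg1 . \tag{23}
$$

The last form holds for elliptical profiles. It uses the fact that the Fourier transform of $\cos2\phi_d/d^2$ is $-\pi\cos2\phi_q$. For a saturated target it becomes

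$$
v_2(p_T)\simeq\frac{N_c\Delta}{4\pi}\,\frac{\bar\Lambda_A^2}{p_T^2},\qquad \bar\Lambda_A^2=\frac{\int\Lambda_A^4}{\int\Lambda_A^2}, \tag{24}
$$

with the integrals taken over the overlap region. This tail is positive for $R_y>R_x$ and does not depend on the size of the system.

**Checks.** Integrating (20) over momentum gives the change in the radiated energy,

$$
g^2\frac{d\,\delta E_T}{d\eta\,d\phi}=\frac{|C|^2}{d}\left(\frac{\phi}{\sin\phi}-2\cos\phi\right),\qquad 0\le\phi\le\frac\pi2 . \tag{25}
$$

The integral of this against $\cos2\phi$ over the full circle is $-8(\frac43-G)|C|^2/d$. This agrees with $h(0)$, which we obtained from the stress tensor at finite time.

The integral of (25) itself is $-8(1-G)|C|^2/d$. It must equal minus the work done by the longitudinal pressure, which for $d=2$ is $g^2P_L=2|C|^2/\tau^2|\Omega|^2$ between the arcs. The same use of Stokes's theorem gives

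$$
\int\frac{d^2x}{|\Omega|^{2}}=\frac1\tau\int_0^{\theta_0}\frac{d\theta\,\theta\sin\theta}{c^2+\sin^2\theta}.
$$

Then

$$
g^2\int d\tau\,d^2x\,P_L=-2|C|^2\int_0^{\pi/2}d\theta\,\theta\sin\theta\,\ln\sin\theta=4(1-G)|C|^2,
$$

as energy conservation requires.

The tail can be checked by ray optics. Behind shell 2, a gluon has squared mass $Q/\tau^2$, where $Q$ is an eigenvalue of $-[\Phi_2,[\Phi_2,\cdot\,]]$. A gluon leaving tube 1 at angle $|\phi|<\pi/2$ meets that shell at $\tau=d/(2\cos\phi)$. The normal to the shell there is $\hat{\mathbf m}=\hat{\mathbf p}-2\cos\phi\,\hat{\mathbf d}$, and the gluon receives the kick

$$
\delta\mathbf p=\frac{Q\,\hat{\mathbf m}}{2\tau^2p_T(1-\hat{\mathbf p}\cdot\hat{\mathbf m})}=\frac{Q}{p_Td^2}\left(-\cos2\phi\;\hat{\mathbf p}+\sin2\phi\;\hat{\boldsymbol\phi}\right).
$$

By the continuity equation, this changes a $1/p_T^2$ spectrum by the fraction $-Q\cos2\phi/\kappa^2$. Weighting $Q$ with the color content of tube 1 gives $|C|^2$, and we recover $K\to-\cos2\phi/\kappa^2$.

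## Discussion

Three features seen numerically in Ref. [4] follow here from one mechanism: gluons are refracted by the potential $A_\eta$ that other flux tubes leave behind.

- The flow develops at $\tau\sim R$, because distant tubes must meet before the shape can matter.
- It is carried by soft modes. The integral $\alpha(\infty)=\int dp_T\,v_2(p_T)/k_*$ converges at $p_T\sim1/R$, while the energy resides at $p_T\sim k_*$.
- It falls as $\Lambda^2/p_T^2$. Equation (24) gives the coefficient and shows that this law is a final-state effect, distinct from the $1/(p_TR)^2$ law of Ref. [7]. We have derived it for $1/R\ll p_T$ in the limit $\ell/R\to0$, which is below the hard range treated there.

The new term is not a small correction to the gradient expansion. For $k_*\ell\sim1$ it gives $\alpha\sim\lambda\ell/R$, compared with $\ell^2/R^2$ from production. It dominates throughout the window $\ell/R\ll\lambda\ll1$. Since $\lambda\propto\Lambda_A^2R^2$, linear evolution fails for the soft modes of a large enough system even if the local field is weak.

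The nonzero limit (2) also affects the number-weighted $v_2$. With a lower cutoff $p_{\min}\ll1/R$, that quantity is $\frac14\lambda\Delta\,\ln(p_{\min}R)/\ln(p_{\min}\ell)$ to logarithmic accuracy. It therefore depends logarithmically on the softest momentum resolved, whereas $\alpha$ does not. This may contribute to the slow convergence found on the lattice.

Our calculation has definite limits. It gives the leading large-$R$ part of one order in perturbation theory, with errors estimated by power counting. Each further tube costs a factor of $\lambda$, and we have neither computed the next order nor shown that the series converges. The collisions of Ref. [4] have two dense nuclei and correspond to $\lambda$ of order ten or more. We therefore make no prediction for RHIC data, and we do not account for the peak at $p_T\sim\Lambda_s/4$ found there.

In our regime the flow grows with $\Lambda_AR$. If the decrease at large $\Lambda_sR$ argued in Ref. [4] is correct, the classical flow should have a maximum at intermediate density. Locating it requires the interaction of many tubes. Equations (16) and (22) fix the dilute end of that curve with no free parameters, and can be tested directly in lattice simulations.

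## References

[1] J.-Y. Ollitrault, Phys. Rev. D **46**, 229 (1992).

[2] L. McLerran and R. Venugopalan, Phys. Rev. D **49**, 2233 (1994).

[3] A. Kovner, L. McLerran and H. Weigert, Phys. Rev. D **52**, 3809 and 6231 (1995).

[4] A. Krasnitz, Y. Nara and R. Venugopalan, Phys. Lett. B **554**, 21 (2003), hep-ph/0204361.

[5] B. Schenke, S. Schlichting and R. Venugopalan, Phys. Lett. B **747**, 76 (2015); G. Parisi, F. Murgana, V. Greco and M. Ruggieri, arXiv:2601.11123.

[6] G. Chen, R. J. Fries, J. I. Kapusta and Y. Li, arXiv:1507.03524; M. E. Carrington, A. Czajka and S. Mrówczyński, arXiv:2105.05327; M. E. Carrington, S. Mrówczyński and J.-Y. Ollitrault, arXiv:2406.14463.

[7] D. Teaney and R. Venugopalan, hep-ph/0203208, Eq. (26).

[8] O. Garcia-Montero, arXiv:2609.07847.

[9] H. Fujii and K. Itakura, arXiv:0803.0410; P. Guerrero-Rodríguez and T. Lappi, arXiv:2102.09993; S. Robicheaux and R. J. Fries, arXiv:2607.25137.

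[10] E. Iancu and A. H. Rezaeian, Phys. Rev. D **95**, 094003 (2017).

[11] G. A. Chirilli, Y. V. Kovchegov and D. E. Wertepny, arXiv:1501.03106; M. Li and V. V. Skokov, arXiv:2104.01879 and arXiv:2111.05304.

[12] H. Heiselberg and A.-M. Levy, Phys. Rev. C **59**, 2716 (1999); N. Borghini and C. Gombeaud, Eur. Phys. J. C **71**, 1612 (2011).

[13] A. Dumitru and L. McLerran, Nucl. Phys. A **700**, 492 (2002).

[14] M. Pate, A.-M. Raclariu and A. Strominger, arXiv:1707.08016. For color fields confined to a light cone, see H. Georgi, G. Kestin and A. Sajjad, arXiv:1004.1404.

[15] S. S. Gubser, Phys. Rev. D **82**, 085027 (2010); S. S. Gubser and A. Yarom, Nucl. Phys. B **846**, 469 (2011). Transverse conformal symmetry was applied to off-center shock collisions by S. S. Gubser, S. S. Pufu and A. Yarom, JHEP **11** (2009) 050.

[16] This ordering of null components is borrowed from D. Christodoulou, *The Formation of Black Holes in General Relativity*, arXiv:0805.3880.
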